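# THE μ-DEFORMED EINSTEIN FIELD EQUATIONS WITH AN EXPONENTIALLY SMALL EFFECTIVE COSMOLOGICAL CONSTANT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain $\mu$-deformed Einstein equations by requiring that the holographic bits of Verlinde's approach be in chemical equilibrium with a $\mu$-Bose gas. The vacuum energy of matter drops out of these equations. The effective cosmological constant (CC) is positive and is set by the chemical potential of the gas. We prove that the CC in Planck units has a unique minimum as a function of the fugacity. This minimum is of order $e^{-\mu n}$, where $n$ is the number of quanta per elementary cell. The observed CC and Newton constant are obtained together for $\mu=1$, $n\approx281$. The earlier $\mu$-deformed equations required $\mu\sim\exp(-10^{122})$, and we give sharp bounds showing that their suppression cannot be better than logarithmic in $\mu$. Among nondecreasing structure functions, exponential suppression occurs exactly for the bounded ones.

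## 1. Introduction

A deformed oscillator is specified by its structure function $\varphi(k)$, which takes the place of the occupation number $k$. Familiar examples are the $q$-oscillator of Arik and Coon [1] and the $\mu$-oscillator of Jannussis [2], for which $\varphi(k)=k/(1+\mu k)$. The thermodynamics of the corresponding $\mu$-Bose gas was developed in [3], and its condensate has served as a model of dark matter [4]. What matters for us is that this structure function saturates at large $k$.

Deformed gases enter gravitation through the thermodynamic picture of Jacobson [5] and Verlinde [6]. Deformed Einstein equations have been obtained in this way for several Bose and Fermi models [7–9]. In these equations one statistical factor divides both the gravitational constant and the CC.

Mykhailiv, Mishchenko and Gavrilik [10] applied this scheme to the $\mu$-Bose gas. They found that the factor has a maximum in the fugacity, of height about $\ln(1/\mu)$, and matched the observed CC at that maximum. The match requires $\mu\sim\exp(-2.6\times10^{122})$. It also reduces Newton's constant by the same factor as the CC. Hence the vacuum energy density is unaffected, as was observed for other deformations in [9].

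Three other lines of work are close to ours.

* Vacuum energy sequestering [11,12] removes the vacuum energy of matter by global constraints; see also [13–15] and the recent construction [16]. In the version that admits eternal acceleration [12], the residual CC is arbitrary in both sign and size.
* Frolov and Guo [17] obtained an exponentially small CC from a logarithmically running Newton constant. Their theory has an additional scalar mode and assumes that the vacuum energy vanishes.
* The argument of Baum and Hawking [18], which favors the largest de Sitter entropy, selects a vanishing CC.

Here we keep the gas of [10] and change the way it determines the gravitational couplings. The cancellation of vacuum energy is borrowed from sequestering. The new result is that the gas fixes the residual CC, makes it positive and bounds it from below, with an exponentially small minimum at $\mu$ of order one. The physical input consists of three assumptions, listed in Sec. 2.3, and the choice of the minimum, as in [10].

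Section 2 recalls the gas, determines the limits of the mechanism of [10], and derives the new field equations. Section 3 analyzes the effective CC and the Friedmann solutions. Section 4 discusses the results and the assumptions. We use $c=\hbar=k_{\rm B}=1$ and the signature $(-+++)$.

## 2. The μ-Deformed Einstein Equations from Chemical Equilibrium

### 2.1. Thermostatics of the deformed Bose gas

Consider a cell of volume $v$ at temperature $T$. Put $\Xi=v/\lambda_T^3$, where $\lambda_T$ is the thermal wavelength, and write the fugacity as $z=e^{-s}$ with $s>0$. We call $\varphi$ *admissible* if it is positive, nondecreasing and of at most polynomial growth. The construction of [3,10], carried out with such a $\varphi$, gives

$$
\ln\mathcal Z=\sum_{k\ge1}\frac{w_k}{k}e^{-ks},\qquad w_k=\frac{\varphi(k)}{k}\left(1+\Xi k^{-3/2}\right), \tag{1}
$$

$$
\mathcal N=\sum_{k\ge1}w_ke^{-ks},\qquad \chi\equiv-\frac{d\mathcal N}{ds}=\sum_{k\ge1}kw_ke^{-ks}. \tag{2}
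$$

The Taylor coefficients of $\mathcal Z(z)$ are positive. Thus $\mathcal N$ and $\chi$ are the mean and the variance of a particle number distribution. Since $w_k\ge\varphi(1)/k$, the function $\mathcal N(s)$ decreases from $\infty$ to $0$.

The Helmholtz free energy and the chemical potential are

$$
\mathcal H=-T(s\mathcal N+\ln\mathcal Z),\qquad \tilde\mu=\frac{d\mathcal H}{d\mathcal N}=-Ts. \tag{3}
$$

For the $\mu$-Bose gas, with $0<\mu\le1$, we have $\mathcal N=\Xi g^{(\mu)}_{3/2}+g^{(\mu)}_0$, where

$$
g^{(\mu)}_l(z)=\sum_{k\ge1}\frac{z^k}{k^l(1+\mu k)}.
$$

We write $\nu=1/\mu$ and use the harmonic number

$$
H_\nu=g_1^{(\mu)}(1)=\sum_{k\ge1}\frac{\nu}{k(k+\nu)}\le1+\ln\nu .
$$

Our estimates rest on the function $\omega(s)=1/s-1/(e^s-1)$. It is the mean of $u\in[0,1]$ with the weight $e^{-su}$, and $-\omega'$ is the corresponding variance. Therefore

$$
0<\omega\le\tfrac12,\qquad 0<-\omega'\le\omega. \tag{4}
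$$

We shall also need

$$
L(s)\equiv\sum_{k\ge1}\frac{e^{-ks}}k=-\ln(1-e^{-s})=-\ln s+\int_0^s\omega(x)\,dx. \tag{5}
$$

### 2.2. Limits of a common rescaling of $G$ and $\Lambda$

The equations of [10] are

$$
\mathcal R_{\alpha\beta}-\tfrac12\mathcal Rg_{\alpha\beta}+\frac{\Lambda}{\mathcal G_V}g_{\alpha\beta}=\frac{8\pi G}{\mathcal G_V}\mathcal T_{\alpha\beta}, \tag{6}
$$

where $\mathcal G_V=G_1+G_2$ and

$$
G_1=\tfrac52\Xi\left(g^{(\mu)}_{5/2}+2sg^{(\mu)}_{3/2}\right),\qquad G_2=g^{(\mu)}_1+2sg^{(\mu)}_0 .
$$

Both are positive combinations of the functions $(1+2ks)e^{-ks}$. These functions are bounded by $2e^{-1/2}$ and decrease for $s>1/2$. Hence $G_1\le5e^{-1/2}\zeta(5/2)\,\Xi\le4.1\,\Xi$, and the maximum of $G_2$ lies at $s\le1/2$.

Inserting $(k+\nu)^{-1}=\int_0^\infty e^{-(k+\nu)y}dy$ into the series for $g_0^{(\mu)}$ gives

$$
g^{(\mu)}_0=\nu e^{\nu s}E_1(\nu s)-\bar\omega(s),\qquad \bar\omega(s)=\nu\int_0^\infty e^{-\nu y}\omega(s+y)\,dy,
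$$

where $E_1$ is the exponential integral. Since $g_1^{(\mu)}=H_\nu-\int_0^sg_0^{(\mu)}$, we obtain the exact identity

$$
G_2=H_\nu+F(\nu s)-r(s), \tag{7}
$$

with Euler's constant $\gamma$ and

$$
F(\lambda)=(2\lambda-1)e^\lambda E_1(\lambda)-\ln\lambda-\gamma,\qquad r(s)=2s\bar\omega(s)-\int_0^s\bar\omega(x)\,dx .
$$

By (4), $\bar\omega$ is decreasing, is at most $1/2$, and satisfies $\bar\omega(s)\ge e^{-s}\bar\omega(0)$. It follows that $0\le r(s)\le s/2$ for $s\le1/2$.

The derivative $F'$ has the sign of $h(\lambda)=E_1(\lambda)-2e^{-\lambda}/(1+2\lambda)$. This function satisfies

$$
h(0^+)=\infty,\qquad h(\infty)=0,\qquad h'=\frac{(2\lambda-1)e^{-\lambda}}{\lambda(1+2\lambda)^2}.
$$

So $F$ has a unique maximum $F_0$, attained at some $\lambda^{(0)}<1/2$. The numerical values given in [10] are $\lambda^{(0)}=0.2589\ldots$ and $F_0+\gamma=0.7159\ldots$. Using $r\ge0$ for the upper bound and $s=\mu\lambda^{(0)}$ for the lower bound, we arrive at the following.

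***Statement 1.*** *For every $0<\mu\le1$,*

$$
H_{1/\mu}+F_0-\frac\mu4\ \le\ \max_zG_2\ \le\ H_{1/\mu}+F_0 . \tag{8}
$$

*In particular, $\mathcal G_V\le\ln(1/\mu)+1.14+4.1\,\Xi$ for all $z$ and $\Xi$.*

This turns the small-$\mu$ estimate of [10] into a global one with an explicit error.

***Remark.*** The observable dimensionless CC in (6) is $\Lambda G/\mathcal G_V^2$. Its measured value is $2.85\times10^{-122}$ [19]. For $\Lambda G=1$ and $\Xi=1$, Statement 1 forces $\mu<\exp(-5\times10^{60})$, and the bare scale $G^{-1/2}$ must be about $5$ meV. If $G^{-1/2}$ is instead the Planck mass, as in the fit of [10], Newton's constant comes out too small by more than 120 orders of magnitude. In either case the vacuum energy density stays equal to $\Lambda/8\pi G$.

### 2.3. Derivation of the field equations

In Verlinde's approach, Newton's constant is defined by the number of bits on a screen, $dN=d\mathcal A/G_N$. We let this number respond to the state of the gas, under the following assumptions.

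**(i)** Space consists of cells of volume $v$, with a mean of $n$ quanta per cell. Of these, $\mathcal N$ form the gas (1) at a fixed internal temperature $T$. The other $n-\mathcal N>0$ are bound into the geometry and supply $(n-\mathcal N)/\ell^2$ bits per unit area, where $\ell$ is the cell length. Thus

$$
G_N=\frac{\ell^2}{n-\mathcal N}. \tag{9}
$$

**(ii)** The bound quanta enter the action only through the Einstein–Hilbert term with the coupling (9). The gas enters only through its free energy, and matter couples only to the metric.

**(iii)** The cells exchange quanta, so $z$ is one number for the whole spacetime. The total four-volume $\Omega$ is held fixed, as in unimodular gravity [20]. In equilibrium the action is stationary with respect to both the metric and $\mathcal N$.

Chemical potentials conjugate to a vacuum variable or to $1/G_N$ have appeared before, in [21] and [22] respectively.

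With a Lagrange multiplier $\rho_0$ for the volume, the action is

$$
I=\int d^4x\sqrt{-g}\left[\frac{(n-\mathcal N)\mathcal R}{16\pi\ell^2}-\frac{\mathcal H(\mathcal N)}v+\mathcal L_m\right]-\rho_0\left(\int d^4x\sqrt{-g}-\Omega\right). \tag{10}
$$

Metric variations have compact support, and no boundary term is added. We denote the spacetime average by $\langle\cdot\rangle$. For infinite volume it is understood as a limit over increasing regions, as in [12].

Variation of the metric gives

$$
\mathcal R_{\alpha\beta}-\tfrac12\mathcal Rg_{\alpha\beta}=8\pi G_N\left[\mathcal T_{\alpha\beta}-(\rho_0+\mathcal H/v)g_{\alpha\beta}\right]. \tag{11}
$$

Variation of $\mathcal N$, together with (3), gives

$$
-\frac{v\langle\mathcal R\rangle}{16\pi\ell^2}=\tilde\mu=-Ts. \tag{12}
$$

This is the condition of chemical equilibrium, since its left side is the energy of one bound quantum.

The averaged trace of (11) reads

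$$
\rho_0+\frac{\mathcal H}v=\frac{\langle\mathcal R\rangle}{32\pi G_N}+\frac{\langle\mathcal T\rangle}4 .
$$

Substituting this into (11) and using (12), we find the deformed Einstein equations

$$
\mathcal R_{\alpha\beta}-\tfrac12\mathcal Rg_{\alpha\beta}+\Lambda_{\rm eff}\,g_{\alpha\beta}=8\pi G_N\left(\mathcal T_{\alpha\beta}-\tfrac14\langle\mathcal T\rangle g_{\alpha\beta}\right), \tag{13}
$$

$$
\Lambda_{\rm eff}=\frac{\theta s}{\ell^2},\qquad \theta\equiv\frac{4\pi\ell^4T}{v}. \tag{14}
$$

Conversely, the averaged trace of (13) returns (12), and (11) then holds for a suitable $\rho_0$.

***Statement 2.*** *Under assumptions (i)–(iii), the field equations are (13), with the constants (9) and (14). They are invariant under any shift of the vacuum energy, $\mathcal T_{\alpha\beta}\to\mathcal T_{\alpha\beta}-\rho\,g_{\alpha\beta}$. The effective CC is strictly positive, and the single number $z$ determines both $\Lambda_{\rm eff}$ and $G_N$.*

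***Remark.*** Equation (12) is unchanged by any addition to the action that is independent of $\mathcal N$. This includes the quantum effective action of matter. The Einstein–Hilbert part of that action merely shifts $n$, which we take to be the renormalized value.

In the language of [12], the gas supplies the otherwise arbitrary function of the Planck mass, and both four-form fluxes equal $\Omega$. This is what removes the arbitrariness of the residual CC.

## 3. Analysis of the Effective Cosmological Constant

### 3.1. Treatment of the extremum condition

Every $s$ with $\mathcal N(s)<n$ gives a de Sitter solution of (13). Its CC in Planck units is

$$
\Lambda_{\rm eff}G_N=\frac{\theta}{f(s)},\qquad f(s)=\frac{n-\mathcal N(s)}s . \tag{15}
$$

Differentiation gives $f'=(D-n)/s^2$, where

$$
D(s)=\mathcal N+s\chi=\sum_{k\ge1}w_k\,\kappa(ks),\qquad \kappa(x)=(1+x)e^{-x}. \tag{16}
$$

The function $\kappa$ decreases strictly from $1$ to $0$, and $\sum w_k=\infty$. Hence $D$ decreases strictly from $\infty$ to $0$, and $D(s)=n$ has exactly one root $s_0$. This root is the global maximum of $f$. There $n-\mathcal N=s_0\chi>0$, so that $f(s_0)=\chi(s_0)$.

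***Statement 3.*** *For every admissible $\varphi$ and all $n>0$, $\Xi\ge0$, the CC in Planck units has a unique minimum. It is attained at the fugacity $z_0=e^{-s_0}$ that solves $\mathcal N+s\chi=n$, and is inversely proportional to the particle number variance of the gas:*

$$
\min_z\Lambda_{\rm eff}G_N=\frac{\theta}{\chi(s_0)}>0 . \tag{17}
$$

As in [10], we take the physical state to be the one at the minimum. Here this choice has a thermodynamic meaning, because $z_0$ maximizes the de Sitter entropy $3\pi/(G_N\Lambda_{\rm eff})$ [23]. It is therefore the choice made by the rule of [18], which now selects a nonzero CC.

### 3.2. The μ-Bose gas at $z$ close to unity

Let $\mathcal N_c=\Xi g^{(\mu)}_{3/2}(1)$ be the largest possible number of uncondensed quanta per cell. We split the weights as

$$
\mu w_k=\frac1k+d_k,\qquad d_k=\frac{\Xi k^{-3/2}}{k+\nu}-\frac{\nu}{k(k+\nu)}.
$$

The remainders satisfy

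$$
\sum_{k\ge1}d_k=\mu\mathcal N_c-H_\nu,\qquad |d_k|\le\frac{\nu+\Xi}{k^2}. \tag{18}
$$

By (5), the terms $1/k$ contribute to $\mu D$ the amount

$$
\sum_{k\ge1}\frac{\kappa(ks)}k=L(s)+\frac{s}{e^s-1}=1-\ln s+\left[\int_0^s\omega(x)\,dx-s\,\omega(s)\right]. \tag{19}
$$

By (4), the square bracket lies in $[0,s/2]$.

To handle the terms $d_k$, note that

$$
\frac{1-\kappa(x)}{x^2}=\int_0^1ue^{-ux}du
$$

is decreasing in $x$ and has integral $1$ over $x>0$. Comparison of the sum with the integral gives $\sum_k[1-\kappa(ks)]/k^2\le s$.

Now define

$$
\sigma=\exp\left[1-H_\nu-\mu(n-\mathcal N_c)\right],\qquad b=\nu+\Xi+\tfrac12 . \tag{20}
$$

Combining the last estimate with (18) and (19), we get, for all $s>0$,

$$
\mu\,[D(s)-n]=\ln\frac\sigma s+\varepsilon(s),\qquad |\varepsilon(s)|\le bs . \tag{21}
$$

Assume that $b\sigma\le1/4$. At $s=\sigma/2$, the right side of (21) is at least $\ln2-1/8>0$. At $s=2\sigma$, it is at most $1/2-\ln2<0$. Therefore

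$$
\frac\sigma2<s_0<2\sigma,\qquad \left|\ln\frac{s_0}\sigma\right|\le2b\sigma . \tag{22}
$$

It remains to find $G_N=\ell^2/[s_0\chi(s_0)]$. The same splitting gives

$$
\mu s\chi=1-s\,\omega(s)+s\sum_{k\ge1}kd_ke^{-ks},
$$

and hence $|\mu s\chi-1|\le s/2+(\nu+\Xi)\,sL(s)$. Since $b\ge3/2$, we have $s_0<1/3$. Equations (5) and (22) then give $1<L(s_0)<\ln(3/\sigma)$, so that

$$
|\mu s_0\chi(s_0)-1|\le2b\sigma\ln(3/\sigma).
$$

This establishes the main result.

***Statement 4.*** *Let $0<\mu\le1$ and $\Xi\ge0$, and let $n$ be large enough that $b\sigma\le1/4$. At the minimum,*

$$
\Lambda_{\rm eff}=\frac{\theta\sigma}{\ell^2}\,e^{\delta_1},\qquad G_N=\frac{\mu\ell^2}{1+\delta_2},\qquad |\delta_{1,2}|\le2b\sigma\ln\frac3\sigma . \tag{23}
$$

*Thus, up to these exponentially small corrections,*

$$
\boxed{\ \Lambda_{\rm eff}G_N=\theta\mu\,\exp\left(1-H_{1/\mu}+\mu\mathcal N_c\right)e^{-\mu n},\ } \tag{24}
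$$

*while Newton's constant is $\mu\ell^2$, independently of $n$.*

***Corollary.*** Take $\Xi=1$, as in [10]. Let $v=\ell^3$, and let $T=1/(2\pi\ell)$ be the Unruh temperature for the acceleration $1/\ell$, so that $\theta=2$. For $\mu=1$, the cell length is the Planck length $l_{\rm P}$. We have $H_1=1$ and

$$
\mathcal N_c=\sum_{k\ge1}\frac1{k^{3/2}(k+1)}\approx0.752 .
$$

Equation (24) becomes

$$
\Lambda_{\rm eff}\,l_{\rm P}^2=2e^{\mathcal N_c-n}. \tag{25}
$$

This equals the observed value $2.85\times10^{-122}$ for

$$
n\approx281.3 .
$$

The corrections $\delta_{1,2}$ are then below $10^{-118}$. A change of $\theta$ by a factor of ten shifts the required $n$ by only $2.3$.

***Remark.*** Exponential smallness is not confined to the minimum. Termwise comparison gives $\mu\mathcal N\le L(s)+\mu\mathcal N_c$. By (5) and (9), every solution therefore obeys

$$
1-z\le\exp\left[-\mu\left(n-\mathcal N_c-\ell^2/G_N\right)\right]. \tag{26}
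$$

Since $s\simeq1-z$, the CC (14) is exponentially small whenever the gas holds a fixed fraction of a large number of quanta.

### 3.3. The role of the structure function

Let $\varphi$ be admissible, with limit $\varphi_\infty\in(0,\infty]$. Then $kw_k\to\varphi_\infty$.

Any finite number of terms in (16) remains bounded as $s\to0$. Comparison with (19) thus shows that $D(s)/\ln(1/s)\to\varphi_\infty$. As $n\to\infty$, the root of $D(s_0)=n$ tends to zero, and so

$$
\frac1n\ln\frac1{s_0}\to\frac1{\varphi_\infty}.
$$

Moreover,

$$
\frac{\varphi(1)\,s_0}{e^{s_0}-1}\le s_0\chi(s_0)\le n,
$$

which gives $\ln\chi(s_0)=\ln(1/s_0)+O(\ln n)$. Together with (17), this proves the following.

***Statement 5.*** *For every admissible structure function, at fixed $\theta$ and $\Xi$,*

$$
\lim_{n\to\infty}\frac1n\ln\left(\min_z\Lambda_{\rm eff}G_N\right)=-\frac1{\varphi_\infty}. \tag{27}
$$

*The minimal CC is exponentially small in $n$ if and only if $\varphi$ is bounded.*

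The rate is $\mu$ for the $\mu$-oscillator and $1-q$ for the Arik–Coon oscillator with $0<q<1$.

For the undeformed gas, $\mathcal N\ge1/(e^s-1)$, which implies $s\ge1/(1+\mathcal N)$. Consequently

$$
\Lambda_{\rm eff}G_N\ge\frac{\theta}{(n-\mathcal N)(1+\mathcal N)}\ge\frac{4\theta}{(n+1)^2}. \tag{28}
$$

With $\theta=2$, ordinary bosons would need more than $10^{61}$ quanta per cell. The deformation is therefore essential.

### 3.4. The Friedmann solutions

We now check that $\Lambda_{\rm eff}$ is the constant that governs the expansion. Consider a Friedmann universe with curvature $K\le0$ that starts from a big bang. Let it contain dust, radiation and an arbitrary constant vacuum energy. Equation (13) gives

$$
\dot a^2=\frac{\Lambda'}3a^2+\frac{C_d}a+\frac{C_r}{a^2}-K,\qquad \mathcal R=4\Lambda'+\frac{3C_d}{a^3}. \tag{29}
$$

Here $C_d,C_r\ge0$ are not both zero. The constant $\Lambda'$ includes the average in (13), and must be such that $\langle\mathcal R\rangle=4\Lambda_{\rm eff}>0$.

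Suppose first that $\Lambda'<0$. The first expression in (29) then has a simple zero, and the universe recollapses in finite time. We have

$$
a^3\mathcal R=6\frac{d}{dt}(a^2\dot a)-6a\dot a^2+6Ka .
$$

By (29), $a^2\dot a$ vanishes at both singularities. Integration gives $\langle\mathcal R\rangle<0$, which is excluded.

Suppose next that $\Lambda'\ge0$. Then $a$ grows without bound. Averaging over $0<t<t_f$, we find

$$
\langle a^{-3}\rangle=\lim_{t_f\to\infty}\frac{t_f}{\int_0^{t_f}a^3\,dt}=0 .
$$

Hence $\langle\mathcal R\rangle=4\Lambda'$, and the constraint holds exactly when $\Lambda'=\Lambda_{\rm eff}$.

***Statement 6.*** *The flat and open big-bang Friedmann solutions of (13) with dust and radiation are precisely those of the $\Lambda$CDM model with the constants $G_N$ and $\Lambda_{\rm eff}$, whatever the vacuum energy of matter. None of them recollapses.*

## 4. Discussion and Conclusions

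We have derived deformed Einstein equations in which the $\mu$-Bose gas determines the effective CC through its chemical potential. As in [10], the CC is evaluated at its minimum with respect to the fugacity. The outcomes compare as follows.

| | Ref. [10] | Present work |
|---|---|---|
| Minimal CC | $\propto1/\ln(1/\mu)$ | $\propto e^{-\mu n}$ |
| Parameters of the fit ($\Xi=1$) | $\mu\sim\exp(-2.6\times10^{122})$ | $\mu=1$, $n\approx281$ |
| Newton constant at the fit | $\sim10^{-122}\,l_{\rm P}^2$ | $\ell^2=l_{\rm P}^2$ |
| Vacuum energy of matter | gravitates in full | drops out |

The origin of the exponential is simple. When the structure function saturates, the condensate population grows only logarithmically as $z\to1$. A few hundred quanta then suffice to make the chemical potential exponentially small.

If $\mathcal N$ were a local field, this logarithm would produce at small curvature the $\mathcal R\ln\mathcal R$ theory of [17], with its scalar mode. Because $z$ is global, the local equations (13) are those of general relativity with constant couplings. Compared with sequestering [12], the residual CC now has a definite sign, is tied to $G_N$, and has the calculable minimum (24). The model predicts the dark energy equation of state $w=-1$, so a confirmed evolution of dark energy would rule out this simplest form.

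These results have three limitations.

First, assumptions (i)–(iii) define an effective model and are not derived from a microscopic theory. The number $n$ is fitted. What the mechanism achieves is to express a hierarchy of 122 orders of magnitude through a parameter of a few hundred.

Second, assumption (ii) excludes a curvature-independent energy $\epsilon$ of a bound quantum relative to the ground state of the gas. Such an energy would replace $Ts$ by $Ts+\epsilon$ in (12), and (24) would survive only for $|\epsilon|\ll Ts_0$. Matter loops do not generate $\epsilon$, because they do not depend on $\mathcal N$. Graviton loops in general do, and we have not treated them. The same restriction applies to [11,12], and was addressed there later by a coupling to the Gauss–Bonnet invariant [24]. Adapting that construction to the $\mu$-Bose gas is a natural next step.

Third, the choice $z=z_0$ rests on maximal entropy, and we have not given a dynamical process that reaches this state. The positivity of the CC, the lower bound (17), the inequality (26) and the Friedmann solutions do not depend on that choice.

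## References

1. M. Arik, D.D. Coon. *J. Math. Phys.* **17**, 524 (1976).
2. A. Jannussis. *J. Phys. A* **26**, L233 (1993).
3. A.P. Rebesh, I.I. Kachurik, A.M. Gavrilik. *Ukr. J. Phys.* **58**, 1182 (2013); arXiv:1401.4022.
4. A.M. Gavrilik, I.I. Kachurik, M.V. Khelashvili, A.V. Nazarenko. Condensate of μ-Bose gas as a model of dark matter. arXiv:1805.02504.
5. T. Jacobson. *Phys. Rev. Lett.* **75**, 1260 (1995).
6. E. Verlinde. *JHEP* **04**, 029 (2011).
7. E. Dil. *Can. J. Phys.* **93**, 1274 (2015).
8. M. Senay, S. Kibaroğlu. *Int. J. Mod. Phys. A* **33**, 1850218 (2018).
9. S. Kibaroğlu, M. Senay. Friedmann equations for deformed entropic gravity. arXiv:1905.10618.
10. O.P. Mykhailiv, Yu.A. Mishchenko, A.M. Gavrilik. The μ-deformed Einstein field equations with μ-dependent effective cosmological constant. arXiv:2511.17790.
11. N. Kaloper, A. Padilla. *Phys. Rev. Lett.* **112**, 091304 (2014).
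12. N. Kaloper, A. Padilla, D. Stefanyszyn, G. Zahariade. *Phys. Rev. Lett.* **116**, 051302 (2016); arXiv:1505.01492.
13. A.A. Tseytlin. *Phys. Rev. Lett.* **66**, 545 (1991).
14. G. D'Amico et al. An étude on global vacuum energy sequester. arXiv:1705.08950.
15. L. Lombriser. *Phys. Lett. B* **797**, 134804 (2019).
16. J. Khoury, B. Muntz, A. Padilla. A lapse in the cosmological constant problem. arXiv:2604.08659; see also arXiv:2608.12460.
17. A.V. Frolov, J.-Q. Guo. Small cosmological constant from running gravitational coupling. arXiv:1101.4995.
18. E. Baum. *Phys. Lett. B* **133**, 185 (1983); S.W. Hawking. *Phys. Lett. B* **134**, 403 (1984).
19. Planck Collaboration. *Astron. Astrophys.* **641**, A6 (2020).
20. M. Henneaux, C. Teitelboim. *Phys. Lett. B* **222**, 195 (1989).
21. F.R. Klinkhamer, G.E. Volovik. *Phys. Rev. D* **77**, 085015 (2008).
22. M.R. Visser. *Phys. Rev. D* **105**, 106014 (2022).
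23. G.W. Gibbons, S.W. Hawking. *Phys. Rev. D* **15**, 2738 (1977).
24. N. Kaloper, A. Padilla. *Phys. Rev. Lett.* **118**, 061303 (2017); arXiv:1606.04958.
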